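\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the width of the random $k$-SAT transition\\ at every probability level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wilson proved that if a fixed fraction of $m$ random items are irrelevant to a property, then order $(p_1-p_2)\sqrt m$ items are needed to move its probability from $p_1$ to $p_2$. We strengthen this theorem by replacing $p_1-p_2$ with $\Phi^{-1}(p_1)-\Phi^{-1}(p_2)$, where $\Phi$ is the normal distribution function. For random $k$-SAT, with any fixed $k\ge3$, we also prove the reverse inequality. Let $P_m$ be the probability that $m$ independent random clauses on $n$ variables are satisfiable. Then $\Phi^{-1}(P_{m_1})-\Phi^{-1}(P_{m_2})$ has order $\sqrt{m_2}-\sqrt{m_1}$ for all $m_2>m_1$, consecutive values included, once $1-P_{m_1}$ exceeds an explicit level of order $n^{-(k-2)2^k-1}$. This level is sharp, and below it we find $1-P_m$ asymptotically. For example, at every density $\alpha$ below the satisfiability threshold, a random $3$-SAT formula is unsatisfiable with probability $(1+o(1))(3\alpha/4)^8n^{-9}$.
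\end{abstract}

\section{Introduction}

Fix $k\ge3$. On $n$ Boolean variables there are $N=2^k\binom nk$ clauses that are disjunctions of $k$ literals on distinct variables. Let $C_1,C_2,\ldots$ be independent uniform choices among them, let $F_m$ be the conjunction of the first $m$, and let $H$ be the first $m$ for which $F_m$ is unsatisfiable. Write $P_m=\Pr[H>m]$ and $m(r)=\min\{m:P_m\le r\}$. The median $\mu=m(1/2)$ has order $n$ \cite{CR}. The width of the transition at level $\eps$ is
\[
\Delta(\eps)=m(\eps)-m(1-\eps).
\]

For fixed $\eps$ the order of the width is now known. Friedgut \cite{Fr} showed that it is $o(n)$. Simulations \cite{KS} pointed to a width far below $\sqrt n$, which Wilson \cite{W} ruled out. His theorem applies to any property with many ``bystanders'', and for $k$-SAT it says that lowering $P_m$ from $p_1$ to $p_2$ takes at least $c(p_1-p_2)\sqrt n$ clauses. Carenini \cite{Ca} recently proved the upper bound $O(n^{1/2+1/k})$ and deduced that $\mu/n$ has a limit $\alpha_k$. Two preprints of OpenAI \cite{O1,O2} show that $H$ has variance $\Theta(n)$, so Wilson's power of $n$ is the right one.

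The dependence on $p_1$ and $p_2$ is not settled by these results. They place $\Delta(\eps)$ between $c\sqrt n$ and $C\sqrt{n/\eps}$, and a variance bound gives no lower bound on the effect of one given clause. Here we determine this dependence. Let $\Phi$ be the standard normal distribution function. Theorem~\ref{thm:by} shows that under Wilson's hypotheses his factor $\sqrt{2\pi}\,(p_1-p_2)$ can be replaced by the larger quantity $\Phi^{-1}(p_1)-\Phi^{-1}(p_2)$, even for exponentially small probabilities. Like the original, it covers $q$-colorability and the $q$-core.

Our main result, Theorem~\ref{thm:main}, is that for $k$-SAT the improved inequality can be reversed. Put
\[
\eps_*=\Bigl(\frac{k!\,\mu}{2^kn}\Bigr)^{2^k}n^{-(k-2)2^k-1}.
\]
For each fixed $\delta>0$ we prove that
\[
\Phi^{-1}(P_{m_1})-\Phi^{-1}(P_{m_2})=\Theta\bigl(\sqrt{m_2}-\sqrt{m_1}\bigr)
\quad\text{whenever $m_2>m_1$ and $1-P_{m_1}\ge(1+\delta)\eps_*$.}
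\]
The level $\eps_*$ cannot be lowered. Below it, unsatisfiability is caused by one particular subformula with $2^k$ clauses (Theorem~\ref{thm:small}), and as $\eps$ passes $\eps_*$ the width jumps from order $\sqrt{n\log n}$ to order $n$. Scott and Sorkin \cite{SS} showed that bounded subformulas account for unsatisfiability below the threshold of the pure literal rule, and left open what happens between that threshold and the satisfiability threshold. Theorem~\ref{thm:small} shows that they account for it, to every polynomial order, throughout that range.

The table compares these results with earlier ones. In it, and throughout,
\[
I(p)=\Phi'(\Phi^{-1}(p))=\Theta\bigl(a\sqrt{\log(1/a)}\bigr),\qquad a=\min(p,1-p).
\]

\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||l|l|}
\hline
quantity and range & earlier & this article\\
\hline\hline
$\Delta(\eps)$, \ $(1+\delta)\eps_*\le\eps\le\frac13$ & $\Omega(\sqrt n)$ \cite{W}, $O(\sqrt{n/\eps})$ \cite{O1,O2} & $\Theta(\sqrt{n\log(1/\eps)})$\\
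\hline
$P_m-P_{m+1}$, \ $1-P_m\ge(1+\delta)\eps_*$ & $O(1/\sqrt n)$ \cite{W} & $\Theta(I(P_m)/\sqrt m)$\\
\hline
asymptotics of $1-P_{\lfloor\alpha n\rfloor}$ & $\alpha<$ pure literal threshold \cite{SS} & all $\alpha<\alpha_k$\\
\hline
\end{tabular}
\end{center}

The proof of Theorem~\ref{thm:by} starts from Wilson's reduction to red and green balls. The reverse inequality combines the entropy method \cite{BLM} with a bound on how much $H$ increases when a clause is deleted. From \cite{O1} we take the idea of fixing some variables, using the unexposed parts of the clauses they satisfy as fresh randomness, and measuring a set of assignments by its expected lifetime. Related comparisons of short and long clauses appear in \cite{Fr,Ca}. We apply this idea to a whole neighborhood of the deleted clause and allow a bounded number of its boundary clauses to fail. This gives arbitrarily good polynomial tails, and bounds that remain valid on rare events. The function $I$ was used to describe thresholds by Tillich and Z\'emor \cite{TZ}.

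\textit{Remark:\/} The proofs do not use the theorems of \cite{Ca,O1,O2}, except when we write $\alpha_k$ for $\lim\mu/n$. The constants in our upper and lower bounds do not match, and we prove the reverse inequality only for $k$-SAT with independent clauses.

\section{Proofs of theorems}
\label{sec:theorems}

The letters $c$ and $C$ denote positive constants that depend only on the fixed parameters and may change from line to line. We write $(x)_j=x(x-1)\cdots(x-j+1)$.

Consider a property of lists of items that does not depend on their order. Following \cite{W}, a \textit{bystander rule\/} marks some entries of each list $A$ as bystanders, in such a way that removing the marked entries from any sublist of $A$ does not change whether that sublist has the property. Random items are uniform, and may be drawn with or without replacement.

\begin{theorem}
\label{thm:by}
Fix $\beta\in(0,\frac12)$ and $\gamma,\delta\in(0,1)$. There is $c>0$ such that the following holds for all large $m$. Suppose that a property has a bystander rule which, with probability at least $1-\eps>0$, marks at least $\gamma m$ of $m$ random items. For $i=1,2$ let $\beta m\le m_i\le(1-\beta)m$, and let $p_i$ be the probability that $m_i$ random items have the property. If $-c\sqrt m\le z_2<z_1\le c\sqrt m$ and
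\[
p_1\ge\eps+(1-\eps)\Phi(z_1),\qquad p_2\le(1-\eps)\Phi(z_2),
\]
then
\[
|m_1-m_2|\ge(1-\delta)(z_1-z_2)\,\sigma,\qquad\text{where }\sigma=\sqrt{\frac{\gamma\beta(1-\beta)m}{1-\gamma}}.
\]
\end{theorem}

Since $z_1-z_2\ge\sqrt{2\pi}\,(\Phi(z_1)-\Phi(z_2))$, this contains Theorem~1 of \cite{W}, with its constant. The proof uses the next lemma. All lemmas are proved in \S\ref{sec:lemmas}.

\begin{lemma}
\label{lem:balls}
Fix $\beta,\gamma,\delta$ as above. Put $m$ balls in random order, $\lceil\gamma m\rceil$ of them green and the others red. Let $R_b$ be the number of red balls among the first $b$, and let $\kappa_l(b)$ be the probability that the $l$th red ball is in position $b$. For large $m$ and $\beta m\le b\le(1-\beta)m$ the following hold.
\begin{itemize}
\item[(a)] If $\psi$ takes values in $[0,1]$ and $f(b)=\E\psi(R_b)$, then
$|f(b+1)-f(b)|\le(1+\delta)I(f(b))/\sigma+e^{-cm}$.
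\item[(b)] For all $l$ and $0\le j\le cm$, we have
$\kappa_l(b)\le e^{Cj^2/m}\sqrt{\kappa_l(b-j)\kappa_l(b+j)}+e^{-cm}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:by}]
Draw $m$ random items and then shuffle them. The first $b$ form a list of $b$ random items. Condition on there being at least $\gamma m$ bystanders. Before shuffling, color exactly $\lceil\gamma m\rceil$ bystanders green and all other items red. Whether a prefix has the property depends only on its red items, and the order of the red items is independent of the positions they occupy. So the conditional probability that the first $b$ items have the property is $f(b)=\E\psi(R_b)$, for a function $\psi$ that does not depend on $b$. The hypotheses give $f(m_1)\ge\Phi(z_1)$ and $f(m_2)\le\Phi(z_2)$.

Apply Lemma~\ref{lem:balls}(a) with $\delta/2$, and call its exponential error $e^{-c'm}$. Let $\eta=(1+\delta)/\sigma$. If $c$ is small enough, then for $|z|\le c\sqrt m$,
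\[
|\Phi(z\pm\eta)-\Phi(z)|\ge\eta\,\Phi'(z)e^{-|z|\eta-\eta^2}\ge(1+\delta/2)\Phi'(z)/\sigma+e^{-c'm}.
\]
Hence $\Phi^{-1}(f(b))$, truncated to $[-c\sqrt m,c\sqrt m]$, changes by at most $\eta$ when $b$ increases by one. When the truncation is active we use here that $I$ increases on $[0,\frac12]$ and decreases on $[\frac12,1]$. Thus $z_1-z_2\le\eta|m_1-m_2|$.
\end{proof}

For $k$-SAT, Wilson's rule marks a clause if one of its variables occurs in no other clause. For graphs it marks an edge that has an endpoint of degree one. When $m=\Theta(n)$ the expected number of marked items is $\Theta(n)$ \cite[Lemma 3]{W}. Changing one item changes this number by $O(1)$. By Azuma's inequality, the hypothesis of Theorem~\ref{thm:by} therefore holds with some fixed $\gamma>0$ and an exponentially small failure probability.

\begin{corollary}
\label{cor:lower}
Fix $k,q\ge3$. For $k$-SAT, for $q$-colorability and for the absence of a $q$-core, with or without replacement, the width satisfies $\Delta(\eps)\ge c\sqrt{n\log(1/\eps)}$ when $n$ is large and $e^{-cn}\le\eps\le1/3$.
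\end{corollary}

\begin{proof}
In each case the median $\mu$ has order $n$. Let $m_1=m(1-\eps)-1$ and $m_2=m(\eps)$. If either lies outside $[\mu/2,2\mu]$, the width is $\Omega(n)$. Otherwise apply Theorem~\ref{thm:by} with $m=4\mu$, $\beta=1/8$ and $z_1=-z_2=\Phi^{-1}(1-1.1\eps)$.
\end{proof}

From now on we consider $k$-SAT with independent clauses, with $k\ge3$ fixed and $n$ large.

\begin{theorem}
\label{thm:main}
For every $\delta>0$ there are $c,C>0$ such that, if $1-P_{m_1}\ge(1+\delta)\eps_*$ and $m_2>m_1$, then
\[
c\bigl(\sqrt{m_2}-\sqrt{m_1}\bigr)\le\Phi^{-1}(P_{m_1})-\Phi^{-1}(P_{m_2})\le C\bigl(\sqrt{m_2}-\sqrt{m_1}\bigr).
\]
Moreover $P_m-P_{m+1}=\Theta(I(P_m)/\sqrt m)$, uniformly over all $m$ with $1-P_m\ge(1+\delta)\eps_*$.
\end{theorem}

Given a fixed integer $K>2^k$, an \textit{obstruction\/} is an unsatisfiable subformula with at most $K$ clauses. Let $\cN_m$ be the event that $F_m$ has no obstruction, and put
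\[
T_m=(n)_{2^k-1}\,(m)_{2^k}\,N^{-2^k},\qquad\text{so that }T_\mu=(1+O(1/n))\eps_*.
\]

\begin{theorem}
\label{thm:small}
For every fixed $K>2^k$ there is $c>0$ such that, for all $m\le\mu$,
\[
\Pr[H\le m,\ \cN_m]\le2e^{-c(\mu-m)^2/n}+O(n^{5-K}).
\]
There is also $C=C(k)$ such that
\[
1-P_m=(1+O(1/n))\,T_m\qquad\text{for }2^k\le m\le\mu-C\sqrt{n\log n}.
\]
\end{theorem}

We will use repeatedly the elementary bounds
\begin{equation}
\label{eq:easy}
P_{m+1}\ge(1-2^{-k})P_m,\qquad P_m\le2^n(1-2^{-k})^m.
\end{equation}
Set $M=2^{k+2}n$, so that $P_{M/4}\le(2/e)^n$ and $\mu\le M/4$. Write
\[
\cN=\cN_M,\qquad w(m)=\Pr[H\le m,\ \cN],\qquad h=\lceil n^{1/10}\rceil.
\]
For $i\le M$, define $H^i$ and $\cN^i$ in the same way as $H$ and $\cN$, but with $C_i$ deleted and the other clauses keeping their indices. Thus $H^i\ge H$ and $\cN^i\supseteq\cN$.

The next lemma counts obstructions, and says that excluding them changes the probability of a rare event very little.

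\begin{lemma}
\label{lem:obs}
\begin{itemize}
\item[(a)] For $2^k\le m\le M$ we have $1-\Pr[\cN_m]=(1+O(1/n))T_m$.
\item[(b)] If $\tau\le M$ is a stopping time, and $\cA\subseteq\cN_\tau$ is an event determined by time $\tau$, then $\Pr[\cA\setminus\cN]\le O(1/n)\Pr[\cA]+O(n^{-K-1})$.
\item[(c)] For $i,m\le M$ we have $\Pr[H^i\le m,\ \cN^i\setminus\cN]\le2n^{-2}w(m)+O(n^{-K-1})$.
\end{itemize}
\end{lemma}

The central estimate is that deleting a clause delays unsatisfiability by a bounded amount on average, even far out in either tail. Let
\[
D_i(m)=\#\{\ell:\ m\le\ell<M,\ H\le\ell<H^i\}.
\]

\begin{lemma}
\label{lem:delay}
For $i\le M$ and $m\le M/2$,
\begin{itemize}
\item[(a)] $\E[D_i(m)^4]\le CP_m$;
\item[(b)] $\E[D_i(0)^4;\ H\le m,\ \cN]\le Cw(m+4h)+O(n^{3-K})$.
\end{itemize}
\end{lemma}

The entropy method turns this into a lower bound on how fast the tails change.

\begin{lemma}
\label{lem:grow}
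There is a constant $\Lambda=\Lambda(k,K)$ such that the following hold for $m\le M/4$, with $L(a)=\lceil\Lambda\sqrt{n/\log(1/a)}\,\rceil$.
\begin{itemize}
\item[(a)] If $a=P_m\le1/2$, then $P_{m+L(a)}\le0.9a$.
\item[(b)] If $a=w(m)$ and $n^{5-K}\le a\le1/2$, then $w(m+2L(a))\ge1.1a$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Suppose that $m<\mu$ and $w(m)\ge n^{5-K}$. Since $w<1/2$ below $\mu$, we can apply Lemma~\ref{lem:grow}(b) repeatedly until we reach or pass $\mu$. At the successive starting points, $\log(1/w)$ is at least $\log2$ and drops by at least $\log1.1$ each time. Summing the step lengths gives $\mu-m\le C\sqrt{n\log(1/w(m))}$. So for all $m\le\mu$,
\[
w(m)\le e^{-c(\mu-m)^2/n}+n^{5-K}.
\]
By Lemma~\ref{lem:obs}(b),
\begin{equation}
\label{eq:persist}
\Pr[H\le m,\ \cN_m]\le2w(m)+O(n^{-K-1}),
\end{equation}
and the first assertion follows.

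Now take $K=k2^k+5$. If $C$ is large and $2^k\le m\le\mu-C\sqrt{n\log n}$, the bound just proved is $O(n^{-k2^k})=O(T_m/n)$. Lemma~\ref{lem:obs}(a) then gives the second assertion.
\end{proof}

Lemma~\ref{lem:grow} only controls $P_m$ over intervals. To pass to a single clause we use the bystanders again.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=k2^k+5$ and let $\rho(b)=\Pr[H=b]$. Color and shuffle the clauses of $F_M$ as in the proof of Theorem~\ref{thm:by}. When there are enough bystanders and $H\le M$, the time $H$ is the position of the $l$th red clause, where $l$ depends only on the ordered list of red clauses. Hence on $[1,M]$ the function $\rho$ is the sum of a nonnegative, exponentially small term and a combination of the $\kappa_l$ with nonnegative weights of total at most one. Lemma~\ref{lem:balls} and the Cauchy--Schwarz inequality give $c_0>0$ such that, for $\mu/2\le b\le M/2$ and $0\le j\le c_0n$,
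\begin{align}
\rho(b+1)&\le CI(P_b)/\sqrt n+e^{-c_0n},\label{eq:up}\\
\rho(b)&\le e^{Cj^2/n}\sqrt{\rho(b-j)\rho(b+j)}+e^{-c_0n}.\label{eq:convex}
\end{align}

Let $1-P_m\ge(1+\delta)\eps_*$. By Theorem~\ref{thm:small}, $m\ge\mu/2$. We show that $\rho(m+1)=\Theta(I(P_m)/\sqrt m)$. Put $c_1=\min(c_0/2,1/4)$.

Suppose first that $P_m\ge e^{-c_1n}$, so that $m\le M/4$. Let $a=\min(P_m,1-P_m)$. We claim that there is an integer $L=\Theta(\sqrt{n/\log(1/a)})$ with
\begin{equation}
\label{eq:two}
\Pr[m<H\le m+L]\ge ca,\qquad \rho(b+1)\le Ca/L\quad\text{for }m\le b\le m+2L.
\end{equation}
If $P_m\le1/2$, these follow from Lemma~\ref{lem:grow}(a) and \eqref{eq:up}. If $P_m>1/2$, then $m<\mu$, and Lemma~\ref{lem:obs}(a) gives
\[
\Pr[H\le m,\ \cN_m]\ge a-(1+o(1))\eps_*\ge ca.
\]
By \eqref{eq:persist} we have $w(m)=\Theta(a)$, so Lemma~\ref{lem:grow}(b) gives the first part of \eqref{eq:two}. For $m\le b\le m+2L$, inequality \eqref{eq:up} gives $\rho(b+1)\le(C/L)(1-P_b)$. So $1-P_b$ stays $O(a)$ on this interval, and the second part follows.

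By \eqref{eq:two} there is $j$ with $0\le j<L$ and $\rho(m+1+j)\ge ca/L$. Here $j=O(\sqrt n)$ and $e^{-c_0n}=o(a/L)$. Applying \eqref{eq:convex} at $b=m+1+j$ gives
\[
c(a/L)^2\le\rho(m+1)\,\rho(m+1+2j)\le\rho(m+1)\,Ca/L.
\]
Thus $\rho(m+1)=\Theta(a/L)=\Theta(I(P_m)/\sqrt m)$.

Suppose next that $P_m<e^{-c_1n}$. Then \eqref{eq:easy} gives $\log(1/P_m)=\Theta(m)$, so we need $\rho(m+1)=\Theta(P_m)$. The upper bound is trivial. For the lower bound, apply the entropy inequality \eqref{eq:ent} below with $G$ the indicator that $F_{m+1}$ is satisfiable, and $G_i$ the same indicator with $C_i$ deleted. It gives
\[
P_{m+1}\log(1/P_{m+1})\le(m+1)\rho(m+1),
\]
which suffices by \eqref{eq:easy}.

Finally, $\Phi^{-1}(P_m)-\Phi^{-1}(P_{m+1})=\int_{P_{m+1}}^{P_m}dp/I(p)$. By \eqref{eq:easy} and \eqref{eq:up}, both $p$ and $1-p$ vary by a bounded factor on this interval. The integral is therefore $\Theta(1/\sqrt m)$, and we sum over $m_1\le m<m_2$.
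\end{proof}

\begin{corollary}
\label{cor:width}
For fixed $k\ge3$ and $\delta\in(0,1)$, uniformly in $\eps$,
\[
\Delta(\eps)=\begin{cases}\Theta\bigl(\sqrt{n\log(1/\eps)}\bigr)&\text{if }(1+\delta)\eps_*\le\eps\le1/3,\\[2pt]
\Theta\bigl(n+\log(1/\eps)\bigr)&\text{if }0<\eps\le(1-\delta)\eps_*.\end{cases}
\]
\end{corollary}

\begin{proof}
In the first range the lower bound is Corollary~\ref{cor:lower}. The upper bound is Theorem~\ref{thm:main} with $m_1=m(1-\eps)$ and $m_2=m(\eps)-1\le M$. In the second range, Theorem~\ref{thm:small} gives $m(1-\eps)\le(1-c)\mu$. Also $m(\eps)\ge\mu$, and so $m(\eps)=\Theta(n+\log(1/\eps))$ by \eqref{eq:easy}.
\end{proof}

\section{Proofs of lemmas}
\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:balls}]
Let $g=\lceil\gamma m\rceil$, $r=m-g$ and $x=b/m$, and let $\pi_b$ be the law of $R_b$. Its variance is $s^2=(1+O(1/m))m\gamma(1-\gamma)x(1-x)$. Put $\xi=(R_b-rx)/s$. A hypergeometric variable has the law of a sum of independent Bernoulli variables \cite{VM}. Hence $\xi$ is asymptotically standard normal, uniformly in $b$, and
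\begin{equation}
\label{eq:mgf}
\log\E e^{\lambda\xi}\le\tfrac12\lambda^2e^{|\lambda|/s},\qquad\E e^{c\xi^2}\le2.
\end{equation}

(a) Replacing $\psi$ by $1-\psi$ if necessary, assume that $p=f(b)\le1/2$. For a small constant $c_2$, the values $l$ with $|l-rx|>c_2m$ have exponentially small mass under both $\pi_b$ and $\pi_{b+1}$. For the other values,
\[
\frac{\pi_{b+1}(l)}{\pi_b(l)}-1=\frac{l(m+1)-(b+1)r}{(b+1-l)(m-b)}=\frac{\xi}{\sigma_b}+O\Bigl(\frac{1+\xi^2}m\Bigr),
\]
where $\xi=(l-rx)/s$ and $\sigma_b=\sqrt{\gamma x(1-x)m/(1-\gamma)}\ge\sigma$. This ratio is bounded, so the claim holds if $p<e^{-c_3m}$, for any fixed $c_3>0$. Assume that $p\ge e^{-c_3m}$.

Jensen's inequality for the measure with density $\psi(R_b)/p$, together with \eqref{eq:mgf}, gives $\E[\psi\xi^2]\le Cp\log(1/p)$. With $\lambda=\pm\sqrt{2\log(1/p)}$ it also gives
\[
|\E[\psi\xi]|\le(1+O(\sqrt{c_3}))\,p\sqrt{2\log(1/p)}.
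\]
Take $c_3$ small. The term $O((1+\xi^2)/m)$ then contributes at most $\frac\delta2I(p)/\sigma$. Since $I(p)\sim p\sqrt{2\log(1/p)}$ as $p\to0$, we also have $|\E[\psi\xi]|\le(1+\frac\delta2)I(p)$ when $p$ is below a small constant $p_0$. For $p\ge p_0$ the same bound follows from asymptotic normality and $\E\xi^2=1$. Indeed, for a standard normal $Z$, the maximum of $\E[\psi Z]$ subject to $0\le\psi\le1$ and $\E\psi=p$ is $I(p)$.

(b) Let $y=b-l$. If $|y-\gamma b|>\beta\gamma m/4$, then $\kappa_l(b)\le\pi_b(l)\le e^{-cm}$. Otherwise, for small $c$, both $y$ and $g-y$ remain at least $\beta\gamma m/3$ as $b$ moves by at most $cm$. As a function of $b$,
\[
\kappa_l(b)=\binom{b-1}{l-1}\binom{m-b}{r-l}\Big/\binom mr\ \propto\ \frac{(b-1)!\,(m-b)!}{y!\,(g-y)!}.
\]
The second difference of its logarithm is at least $-1/y-1/(g-y)\ge-C/m$. Summing second differences gives the claim.
\end{proof}

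We next recall some facts about small formulas. Connectivity and cycles refer to the incidence graph of clauses and variables. A connected formula with $s$ clauses of length $k$ and $v$ variables has cycle rank $(k-1)s-v+1$. For bounded $s$, the expected number of subformulas of $F_m$ with $s$ clauses and $v$ variables is
\begin{equation}
\label{eq:count}
O\bigl((m)_s\,n^{v-ks}\bigr).
\end{equation}
A minimal unsatisfiable formula is connected, and each of its variables occurs with both signs. By Tarsi's lemma \cite{AL} it has more clauses than variables, whatever the clause lengths.

A \textit{tree formula\/} comes from a binary decision tree whose internal nodes carry distinct variables. It has one clause for each leaf, forbidding the partial assignment that leads to that leaf. Aharoni and Linial \cite{AL} proved that a minimal unsatisfiable formula with exactly one more clause than variables is a tree formula, provided that adding any new literal to any clause makes it satisfiable.

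\begin{proof}[Proof of Lemma~\ref{lem:obs}]
(a) A minimal obstruction has $s\ge2^k$ and $v\le s-1$. By \eqref{eq:count}, those for which either inequality is strict have expected number $O(T_m/n)$. If both are equalities, the forbidden subcubes partition the cube, so lengthening any clause makes the formula satisfiable. The obstruction is then the tree formula of a complete tree of depth $k$. There are $(n)_{2^k-1}$ such formulas, and each is present with probability $(1+O(m/N))(m)_{2^k}N^{-2^k}$.

Given one such formula, suppose that a second has $s'\ge1$ new clauses and $v'$ new variables. Each new variable occurs in at least two new clauses, so $v'\le ks'/2$, and the integer $s'+v'-ks'$ is negative. The expected number of pairs is therefore $O(T_m/n)$. Bonferroni's inequalities finish the proof.

(b), (c) Let $X$ be the number of variables that lie in a connected subformula with at most $K$ clauses and at least one cycle. Any union of such subformulas has $v\le(k-1)s$. So by \eqref{eq:count}, every fixed moment of $X(F_M)$ is bounded, and $\Pr[X(F_M)>h]=O(n^{-K-1})$.

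Suppose that adding a clause to a formula without obstructions creates one. Then each variable of the new clause is forced by a satisfiable subformula with fewer than $K$ clauses. A minimal forcing subformula becomes minimal unsatisfiable when a unit clause is added. It is therefore connected and has $s\ge v$, so it contains a cycle. Hence if $X\le h$, a random clause creates an obstruction with probability at most $(h/n)^k\le n^{-2}$.

Summing this bound over the steps after $\tau$ proves (b). For (c), condition on the clauses of $F_M$ other than $C_i$, and suppose that they satisfy $H^i\le m$, $\cN^i$ and $X\le h$. Then $\cN$ fails with conditional probability at most $n^{-2}$. Otherwise both $\cN$ and $H\le m$ hold.
\end{proof}

The proof of Lemma~\ref{lem:delay} needs two further lemmas. For a set $B$ of assignments to $n'\ge k$ variables, the \textit{lifetime\/} $V(B)$ is the expected number of random $k$-clauses on those variables needed to exclude every member of $B$. It is monotone and subadditive in $B$. We have $V(\emptyset)=0$, and otherwise $1\le V(B)\le Cn'$. Each block of $\lceil2V(B)\rceil$ clauses excludes all of $B$ with probability at least $1/2$, so the number of clauses needed has third moment $O(V(B)^3)$.

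\begin{lemma}
\label{lem:pin}
Let $B\ne\emptyset$ and $J,t\ge1$, and choose at most $t$ independent uniform literals. Except with probability at most $(Ct^2)^JV(B)^{-J/k}$, some member of $B$ satisfies all but at most $J-1$ of them.
\end{lemma}

\begin{proof}
Let $v=V(B)$, and let $B_j$ be what remains of $B$ after $j$ random clauses. If $B_j\ne\emptyset$, let $b_j$ be the number of variables that are constant on $B_j$, and otherwise let $b_j=0$. The next clause is the one that empties the set with conditional probability $q_j=2^{-k}(b_j)_k/(n')_k$. Thus
\[
\sum_j\E q_j=1,\qquad\sum_j\Pr[B_j\ne\emptyset]=v,\qquad\frac{b_j}{2n'}\le\Bigl(q_j^{1/k}+\frac k{2n'}\Bigr)\one[B_j\ne\emptyset].
\]
Let $B'$ be the part of $B$ that satisfies a uniform literal. By H\"older's inequality,
\[
\E[V(B)-V(B')]=\sum_j\E\frac{b_j}{2n'}\le v^{1-1/k}+\frac{kv}{2n'}\le Cv^{1-1/k}.
\]

Now examine the literals in turn. Impose a literal on the current set if this lowers the lifetime by at most $v/(2t)$, and otherwise skip it. The final set has lifetime at least $v/2$, so it is nonempty. By the last display and Markov's inequality, each literal is skipped with conditional probability at most $Ctv^{-1/k}$. A union bound over sets of $J$ literals completes the proof.
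\end{proof}

Fix $i\le M$. Call two variables adjacent if they share a clause of $F_M$, and let $U_d$ be the set of variables within distance $d$ of those of $C_i$. For a fixed radius $d$, write $U=U_d$, and let $t$ be the number of clauses of $F_M$ that meet $U$. Then $|U|\le kt$. A clause of $F_M$ is \textit{inner\/} if all its variables are in $U$, \textit{outer\/} if none is, and a \textit{boundary\/} clause otherwise. Boundary clauses meet $U$ only at distance exactly $d$.

Let $\cE$ record $U$ and the literals that each clause of $F_M$ has on $U$. Given $\cE$, the parts of the clauses outside $U$ are independent and uniform with their prescribed lengths. For any fixed $C$ and any fixed integer $j\ge1$,
\begin{equation}
\label{eq:ball}
\E C^t=O(1),\qquad\Pr[\text{the inner clauses have cycle rank at least }j]=O(n^{-j}).
\end{equation}
For the first bound, reveal the clauses that meet $U_{a-1}$. Each other clause then meets $U_a$ independently with probability at most $2k|U_a|/n$. So every exponential moment at radius $a$ is bounded by one at radius $a-1$. For the second bound, take a breadth-first spanning tree of the incidence graph. Any $j$ further edges, with their paths to $C_i$, lie in a connected subformula of bounded size and cycle rank at least $j$. Now use \eqref{eq:count}, with one factor of $M$ removed because $C_i$ is prescribed.

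Call $U$ \textit{sound\/} if $|U|\le n/(4k)$ and the inner clauses are satisfiable and have cycle rank at most $K$. This is determined by $\cE$. A minimal unsatisfiable formula with $s$ clauses of length $k$ has cycle rank at least $(k-2)s+2\ge\max(s,10)$. Since $K\ge9$, it follows from \eqref{eq:ball} that
\begin{equation}
\label{eq:sound}
\Pr[U\text{ not sound}]=O(n^{-10}),\qquad\Pr[\cN,\ U\text{ not sound}]=O(n^{-K-1}).
\end{equation}

Let $O_\ell$ be the set of assignments to the variables outside $U$ that satisfy the outer clauses of $F_\ell$. Let $z$ be an assignment to $U$. A boundary clause is \textit{hidden\/} by $z$ if $z$ satisfies one of its literals. Let $B^z_\ell$ consist of the members of $O_\ell$ that also satisfy the outside parts of the boundary clauses of $F_\ell$ not hidden by $z$. The lifetimes of $O_\ell$ and $B^z_\ell$ refer to clauses on the variables outside $U$. Given $J$ with $d\ge J+K$, call $z$ \textit{admissible at time $\ell$\/} if it satisfies every inner clause of $F_\ell$ that avoids $U_{d-J-K}$.

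\begin{lemma}
\label{lem:repair}
Condition on $\cE$. Suppose that $U$ is sound and that $z$ is admissible at time $\ell\le M$. Condition further on everything except the outside parts of the clauses hidden by $z$. If $B^z_\ell\ne\emptyset$, then the conditional probability that $H\le\ell$ is at most $(Ct^2)^JV(B^z_\ell)^{-J/k}$.
\end{lemma}

\begin{proof}
The conditioning determines $B^z_\ell$. Choose one literal at random from the outside part of each hidden clause of $F_\ell$. These literals are independent and uniform. By Lemma~\ref{lem:pin}, except with the stated probability, some $y\in B^z_\ell$ satisfies all but at most $J-1$ of them. For each exception, choose a literal of the same clause that $z$ makes true. Regard these chosen literals as unit clauses.

We claim that some assignment $z'$ to $U$ satisfies these unit clauses and all the inner clauses of $F_\ell$. If not, take a minimal unsatisfiable subformula, with $s$ clauses of length $k$ and $v$ variables. By soundness it contains a unit clause, whose variable is at distance $d$. It also contains a clause violated by $z$, and that clause meets $U_{d-J-K}$. Connectivity gives $s\ge J+K$. On the other hand, Tarsi's lemma gives $v<s+J$, and soundness gives $(k-1)s-v<K$. Hence $(k-2)s<J+K$, a contradiction.

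The assignment $(z',y)$ satisfies $F_\ell$: the inner clauses and the exceptional hidden clauses are satisfied by $z'$, and all the others by $y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delay}]
Take $J=5k$ and $d=J+K$. We first bound the delay conditionally, and then compare the outer clauses with an unconditioned formula.

Condition on $\cE$, with $U$ sound. Let $\tau\le M$ be a stopping time for the filtration $\cG_\ell$ generated by $\cE$ and the outer clauses of index at most $\ell$. We claim that
\begin{equation}
\label{eq:cond}
\E[D_i(\tau)^4\mid\cG_\tau]\le C^t\,\one[O_\tau\ne\emptyset].
\end{equation}
If $O_\tau=\emptyset$, then $D_i(\tau)=0$. In general, extend $B^z_\ell$ past time $M$ by adding fresh clauses that avoid $U$, and let $H_z$ be the first time at which it is empty. If $D_i(\tau)>0$, take a solution of $F_\ell$ without $C_i$ at the last time $\ell$ counted by $D_i(\tau)$. Its restriction $z$ to $U$ is admissible at all times up to $\ell$, and $H_z>\ell$. Therefore
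\[
D_i(\tau)^4\le4\sum_z\sum_{\tau\le\ell<M}(H_z-\ell)_+^3\,\one[H\le\ell,\ z\text{ admissible at time }\ell].
\]

Fix $z$. The time $H_z$ does not depend on the outside parts of the hidden clauses. So Lemma~\ref{lem:repair} lets us replace the indicator, in conditional expectation, by $Ct^{2J}V(B^z_\ell)^{-5}$. Enlarge $\cG_\ell$ by the boundary clauses not hidden by $z$, so that it determines $B^z_\ell$. The later outer clauses are still fresh, and only $t$ indices are not outer. Hence the conditional mean of $(H_z-\ell)_+^3$ is at most $Ct^3V(B^z_\ell)^3$. Similarly, the expected number of times $\ell\ge\tau$ with $0<V(B^z_\ell)\le2^j$ is at most $2^j+t$, as one sees by stopping at the first such time. The contribution of $z$ is thus at most
\[
Ct^{2J+3}\sum_{j\ge0}4^{-j}(2^j+t)\le Ct^{2J+4}.
\]
There are at most $2^{kt}$ choices of $z$, which proves \eqref{eq:cond}.

Given $\cE$, the list of outer clauses has the law of the original list $C_1,\ldots,C_{M-t}$ conditioned to avoid the fixed set $U$. If $|U|\le n/(4k)$, the event on which we condition has probability at least $(1-k|U|/n)^M\ge C^{-t}$. So in this case, for any set $Q$ of lists,
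\begin{equation}
\label{eq:dom}
\Pr[\text{the list of outer clauses is in }Q\mid\cE]\le C^t\Pr[(C_1,\ldots,C_{M-t})\in Q],
\end{equation}
where $t$ is treated as a constant on the right.

(a) By \eqref{eq:dom} and \eqref{eq:easy}, if $|U|\le n/(4k)$ then
\[
\Pr[O_m\ne\emptyset\mid\cE]\le C^tP_{(m-t)_+}\le(2C)^tP_m.
\]
A bound $C^tP_m$ also holds if $|U|>n/(4k)$, since then $C^tP_m\ge1$ for large $C$. Use \eqref{eq:cond} with $\tau=m$ when $U$ is sound, and use $D_i(m)\le M\one[O_m\ne\emptyset]$ when it is not. This gives
\[
\E D_i(m)^4\le P_m\bigl(\E C^t+M^4\,\E[C^t;\ U\text{ not sound}]\bigr).
\]
By \eqref{eq:ball}, \eqref{eq:sound} and Cauchy--Schwarz, the last expectation is $O(n^{-5})$. This proves (a).

(b) For sound $U$, let $\tau$ be the first time $\ell$ with $V(O_\ell)\le h$, or $M$ if there is no earlier one. We show that
\begin{equation}
\label{eq:late}
\Pr[\cN,\ U\text{ sound},\ H<\tau]=O(n^{-K-1}).
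\end{equation}
Repeat the construction with $J'=10k(K+2)$ and radius $d'=d+J'+K$, marking its objects with primes. Suppose that $U$ and $U'$ are both sound. Any member of $O_\ell$, extended arbitrarily to $U$, splits into an assignment $z$ to $U'$ that is admissible at time $\ell$ and a member of $B'^{\,z}_\ell$. A random clause avoiding $U$ also avoids $U'$ with probability at least $1/2$. Hence
\[
V(O_\ell)\le2\sum_{z\text{ admissible}}V(B'^{\,z}_\ell).
\]
So if $H=\ell<\tau$, some admissible $z$ has $V(B'^{\,z}_\ell)>2^{-kt'-1}h$. Apply Lemma~\ref{lem:repair} to $U'$, and sum over $z$ and $\ell$. The probability that $U'$ is sound and that such a pair $(z,\ell)$ exists with $H\le\ell$ is at most
\[
M\,\E[C^{t'}]\,h^{-J'/k}=O(n^{-K-1}).
\]
Together with \eqref{eq:sound} for $U'$, this proves \eqref{eq:late}.

Let $\cA$ be the event that $U$ is sound, $\tau\le m$, $O_\tau\ne\emptyset$, and the outer clauses of $F_\tau$ contain no obstruction. It is determined by $\cG_\tau$. Suppose that $H\le m$, that $\cN$ holds and that $D_i(0)>0$. By \eqref{eq:sound} and \eqref{eq:late}, outside an event of probability $O(n^{-K-1})$, the event $\cA$ then holds and $D_i(0)=D_i(\tau)$. So \eqref{eq:cond} gives
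\[
\E[D_i(0)^4;\ H\le m,\ \cN]\le\E[C^t;\cA]+O(n^{3-K}).
\]

Let $\cA'$ be the event that, for some $j\le m$, the formula $F_j$ has no obstruction and its solution set is nonempty with lifetime at most $2h$. If a formula avoids a set of at most $n/(4k)$ variables, then the lifetime of its solutions on all $n$ variables is at most twice their lifetime on the remaining variables. So \eqref{eq:dom} and \eqref{eq:ball} give $\E[C^t;\cA]\le C\Pr[\cA']$.

From the first time $j$ that witnesses $\cA'$, the formula becomes unsatisfiable within $4h$ steps with conditional probability at least $1/2$. Lemma~\ref{lem:obs}(b) now gives
\[
w(m+4h)\ge\bigl(\tfrac12-O(1/n)\bigr)\Pr[\cA']-O(n^{-K-1}),
\]
which completes the proof.
\end{proof}

For the last proof we use the entropy inequality for product measures \cite[Chapters 4 and 6]{BLM}. Let $\phi(a,b)=a\log(a/b)-a+b\ge0$, with $\phi(0,b)=b$. If $G\ge0$ is a function of finitely many independent variables, and $G_i\ge0$ does not depend on the $i$th, then
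\begin{equation}
\label{eq:ent}
\Ent G:=\E\,\phi(G,\E G)\le\sum_i\E\,\phi(G,G_i).
\end{equation}
We have $\phi(a,b)\le(a-b)^2/b$ and $\phi(a,b)\le(a-b)\log(a/b)$. Also $\phi(a,b)\le b-a$ when $a\le b$, and $\phi(1,b)\ge c\log(1/b)$ when $b\le0.6$.

\begin{proof}[Proof of Lemma~\ref{lem:grow}]
Write $L=L(a)=O(\sqrt n)$. The constants $c$ and $C$ below do not depend on $\Lambda$.

(a) Let $\chi(x)=\min((x-m)_+/L,1)$, and put $G=\chi(H)^2$ and $G_i=\chi(H^i)^2$. These depend only on $C_1,\ldots,C_M$. Since $G\le G_i$,
\[
\phi(G,G_i)\le4\bigl(\chi(H^i)-\chi(H)\bigr)^2\le4D_i(m)^4/L^2.
\]
By \eqref{eq:ent} and Lemma~\ref{lem:delay}(a),
\[
\Ent G\le Cna/L^2\le C\Lambda^{-2}a\log(1/a).
\]
Suppose that $P_{m+L}>0.9a$. Then $\Pr[G=1]>0.9a$ and $\E G\le a$, so $\Ent G\ge0.9a\,\phi(1,a)\ge ca\log(1/a)$. This is a contradiction when $\Lambda$ is large.

(b) Let $\bar\chi=1-\chi$ and $\eta=n^{-K}$, and put
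\[
G=\eta+\bar\chi(H)^4\one_{\cN},\qquad G_i=\eta+\bar\chi(H^i)^4\one_{\cN^i}.
\]
Off $\cN^i$ these are equal. On $\cN^i\setminus\cN$ we have $\phi(G,G_i)\le\one[H^i\le m+L]$.

On $\cN$ they are equal unless $H\le m+L$. In that case write $x=\bar\chi(H)$, $y=\bar\chi(H^i)$ and $D=D_i(0)$, so that $y\le x\le y+D/L$. If $y\ge D/L$, then $x^4-y^4\le32y^3D/L$, and so $\phi(G,G_i)\le CD^2/L^2$. If $y<D/L$, then $\phi(G,G_i)\le(2D/L)^4\log(2/\eta)$. Since $D$ is an integer and $L^2\ge cn/\log n$, both bounds are at most $CD^4/L^2$.

Since $4h\le L$, inequality \eqref{eq:ent} and Lemmas~\ref{lem:obs}(c) and~\ref{lem:delay}(b) give
\[
\Ent G\le C\Bigl(\frac n{L^2}+\frac1n\Bigr)w(m+2L)+O(n^{4-K}).
\]
Suppose that $w(m+2L)<1.1a$. As $a\ge n^{5-K}$, the right side is at most $(C\Lambda^{-2}+o(1))\,a\log(1/a)$. But $\Pr[G\ge1]\ge a$ and $\E G\le1.1a+\eta\le1.2a$, so
\[
\Ent G\ge a\,\phi(1,1.2a)\ge ca\log(1/a).
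\]
This is again a contradiction when $\Lambda$ is large.
\end{proof}

\end{document}
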